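# A short proof of the Oka–Perron limit theorem for the common-breaks test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oka and Perron derived the null limit distribution of the quasi-likelihood ratio test for common breaks in a system of regressions. We give a short proof under weaker hypotheses. A single inequality, valid on the whole parameter space, replaces their successive localisation arguments, and one local expansion then gives the limit. We also correct a sign in the printed limit.

## 1. Known results and what is new

Oka and Perron [OP] divide the parameters of a regression system into groups and test whether all groups break at the same dates. Their main result, Theorem 3, is the null limit law of the test statistic. (Numbering refers to the arXiv version.) It builds on Bai, Lumsdaine and Stock [BLS], Bai [B], and Qu and Perron [QP], where break dates are either common or separated by a positive fraction of the sample.

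The proof in [OP] is the only one I know. It establishes a Hájek–Rényi inequality, a likelihood bound, and four properties of that bound for different segment lengths and parameter ranges. It then localises the estimates in four rounds (Propositions A.1 and A.2, Theorem 1(a) and (b)). A separation theorem, two weak-convergence lemmas and a likelihood expansion complete the argument.

**The simplification.** We prove directly that twice the log likelihood ratio satisfies
$$L(K,\theta)\le O_p(1)-c\Big(T|\theta-\theta^0|^2+v^2\max_{g,j}|k_{gj}-k^0_{gj}|\Big)$$
simultaneously for all admissible dates $K$ and parameters $\theta$, where $v$ is the size of the shifts. This takes two short lemmas. It needs no preliminary consistency result, intermediate rate or strong approximation. Sections 3 and 4 contain the whole proof and use no result of [OP].

**Scope.** The condition $\sqrt T v/\log T\to\infty$ is relaxed to $\sqrt T v\to\infty$, and the orthogonality conditions A9(a) and A9(c) are dropped. The printed theorem has a sign error and relies on some tacit conventions. Section 2 states these, and Section 6 shows that the two substantive corrections are necessary. Section 5 is an optional supplement: it replaces the design condition A1 of [OP] by one that trends and integrated regressors can satisfy.

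**Credit for ideas.** Lemma 1 uses Gordin's martingale decomposition [G], as Hansen [Ha] does for integrated weights. Lower bounds like Lemma 2 appear, for a single set of dates, in Lavielle and Moulines [LM] and He and Severini [HS, Lemma 2.1]. Bounding noise by a fraction of the drift plus $O_p(1)$ is a device of Kim and Pollard [KP].

**Tools.** Besides Doob's inequality and basic weak convergence [Bi], we use two standard facts about strong mixing.

* **(F1)** If $EY=0$ and $\alpha$ is the strong mixing coefficient between $\mathcal F$ and $\sigma(Y)$, then $\|E(Y\mid\mathcal F)\|_2\le6\alpha^{1/4}\|Y\|_4$ [D, Theorem 14.2].
* **(F2)** Let $(Y_{Ti})_{i\le n_T}$, with $n_T\to\infty$, be an array of centred random vectors bounded in $L^4$, whose rows have mixing coefficients at most $Ck^{-5}$. Suppose $n_T^{-1}\operatorname{Var}\sum_{i\le n_Tr}Y_{Ti}\to r\Omega$ for each $r\in[0,1]$. Then $n_T^{-1/2}\sum_{i\le n_Tr}Y_{Ti}$ converges weakly to a Brownian motion with covariance $\Omega$ [DD]; see also [He]. (For singular $\Omega$, add independent Gaussian noise and let its variance tend to zero.)

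## 2. The theorem

Norms $|\cdot|$ are Euclidean or Frobenius, and $[x]$ rounds towards zero. An *interval* $I$ is a set of $|I|$ consecutive integers in $\{1,\dots,T\}$. Positive constants $c,C$ may change from line to line and do not depend on $T,K,\theta$.

### Model and statistic

The regressors are
$$x_t=(z_t',\ \varphi(t/T)',\ T^{-1/2}w_t')',\qquad X_t=S'(x_t\otimes \mathrm{Id}_n).$$
Here $z_t$ has first coordinate $1$, $\varphi(r)=(r,\dots,r^{q_\varphi})'$, $w_t=w_{t-1}+u_{wt}$, and $S$ has full column rank. Let $J(r,w)$ be the matrix of the map $z\mapsto(z',z^{(1)}\varphi(r)',z^{(1)}w')'$, where $z^{(1)}$ is the first coordinate of $z$. Then
$$x_t=J_tz_t,\qquad J_t=J(t/T,T^{-1/2}w_t).$$

The parameter is $\theta=(\theta_1,\dots,\theta_{m+1})$, with $\theta_j=(\beta_j,\Sigma_j)$. It ranges over an **arbitrary** set $\Theta$ on which the eigenvalues of all $\Sigma_j$ lie in a fixed compact subset of $(0,\infty)$. Any parameter restrictions are absorbed into $\Theta$.

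The coordinates of $(\beta,\Sigma)$ are divided into $G$ groups, with $\Sigma$ in group $G$. An array of dates $K=(k_{gj})_{g\le G,\,j\le m}$ is *admissible* if $k_{gj}-k_{g,j-1}\ge\nu T$ for all $g$ and $j\le m+1$. Here $k_{g0}=0$, $k_{g,m+1}=T$, and $\nu>0$ is fixed. It is *common* if $k_{gj}$ does not depend on $g$. We consider only admissible $K$.

The *path* $(\beta(t),\Sigma(t))$ of $(K,\theta)$ takes its group-$g$ coordinates from $\theta_j$ when $k_{g,j-1}<t\le k_{gj}$. The data follow the path of $(K^0,\theta^0)$:
$$y_t=X_t'\beta^0(t)+\Sigma^0(t)^{1/2}\eta_t .$$
Let $L(K,\theta)$ be twice the Gaussian log quasi-likelihood at $(K,\theta)$ minus the same quantity at $(K^0,\theta^0)$. The test statistic is
$$CB_T=\sup_{K,\ \theta}L(K,\theta)-\sup_{K\text{ common},\ \theta}L(K,\theta).$$

### Hypotheses

Put $e_t=(z_t\otimes\eta_t,\ \eta_t\eta_t'-\mathrm{Id})$.

**H1.** For some $k_0$, the quantity $\min_{|I|>k_0}\lambda_{\min}\big(|I|^{-1}\sum_{t\in I}x_tx_t'\big)$ is bounded away from zero in probability.

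**H2.** $Ee_t=0$ and $\|e_t\|_4+\|u_{wt}\|_2\le C$. The mixing coefficient between $\mathcal F_t=\sigma(w_0;\,e_i,u_{wi}:i\le t)$ and $\sigma(e_i,u_{wi}:i\ge t+k)$ is at most $Ck^{-5}$.

**H3.** $T^{-1/2}w_{[T\cdot]}\Rightarrow V_w$, a Brownian motion started at zero with covariance $\Omega_w$.

**H4.** $K^0$ is admissible and $\theta^0\in\Theta$. The group-$g$ part of $\theta^0_{j+1}-\theta^0_j$ is $v\gamma_{gj}$, where $\gamma_{gj}=(\delta_{gj},1_{\{g=G\}}\Phi_j)$ is fixed and nonzero. Moreover $v=v_T\to0$ and $Tv^2\to\infty$.

**H5.** The null holds: $k^0_{gj}=T_j^0=[T\lambda_j]$, and the spacings of $0,\lambda_1,\dots,\lambda_m,1$ exceed $\nu$. The matrices $\Sigma_j^0$ converge to a limit $\Sigma$, which by H4 is the same for all $j$. Define
$$I_j(r)=(T_j^0,\,T_j^0+[rv^{-2}]]\ \text{ for } r\ge0,\qquad I_j(r)=(T_j^0+[rv^{-2}],\,T_j^0]\ \text{ for } r<0 .$$
There are nonrandom matrices $Q_j^\pm,\Omega_j^\pm$ such that, for each $r\ne0$,
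$$v^2\sum_{t\in I_j(r)}z_tz_t'\to_p|r|Q_j^{\operatorname{sgn}r},\qquad v^2\operatorname{Var}\sum_{t\in I_j(r)}e_t\to|r|\Omega_j^{\operatorname{sgn}r}.$$

### The limit

For $j\le m$, let $(V_j,U_j)$ be a two-sided Brownian motion, with blocks corresponding to those of $e_t$. Its two halves are independent and have covariances $\Omega_j^-$ and $\Omega_j^+$. These $m$ processes and $V_w$ are independent. With $\mathbb J_j=J(\lambda_j,V_w(\lambda_j))$, put
$$W_j=S'(\mathbb J_j\otimes\Sigma^{-1/2})V_j,\qquad B_j^\pm=S'(\mathbb J_jQ_j^\pm\mathbb J_j'\otimes\Sigma^{-1})S,\qquad \Pi_j=\Sigma^{-1/2}\Phi_j\Sigma^{-1/2}.$$
For $s\in\mathbb R^G$, define
$$\begin{aligned}\Lambda_j(s)={}&-2\sum_g\operatorname{sgn}(s_g)\,\delta_{gj}'W_j(s_g)-\operatorname{sgn}(s_G)\operatorname{tr}\big(\Pi_jU_j(s_G)\big)\\&-\sum_{g,g':\,s_gs_{g'}>0}(|s_g|\wedge|s_{g'}|)\,\delta_{gj}'B_j^{\operatorname{sgn}s_g}\delta_{g'j}-\tfrac12|s_G|\operatorname{tr}\Pi_j^2 .\end{aligned}\tag{1}$$

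**Theorem 1.** *Under H1–H5,*
$$CB_T\Rightarrow\sum_{j=1}^m\Big\{\sup_{s\in\mathbb R^G}\Lambda_j(s)-\sup_{r\in\mathbb R}\Lambda_j(r,\dots,r)\Big\},$$
*and the suprema are almost surely finite.*

### Relation to Theorem 3 of [OP]

Their A1 gives H1. A2 gives H2, with mixing rate $k^{-9}$. A8 gives H3, and A3–A5 give H4. Under the null, A3, A6, A7 and A9(b) give H5, with $V_j$ independent of $U_j$.

These implications use four conventions on which [OP] also relies.

1. The jumps are nonzero, and $\theta^0$ satisfies the restrictions (proof of their Proposition A.1).
2. The mixing and moment conditions cover $u_{wt}$ itself (proof of their Lemma A.2).
3. The law of large numbers A6 holds on the windows $I_j(r)$ (proof of their Lemma 1).
4. The matrices $\Sigma_j^0$, which differ by $O(v)$, stand for their common limit $\Sigma$ when they appear in a limit law.

In their notation we then have $\mathbb D_j=\mathbb J_jQ_j^\pm\mathbb J_j'$, $\mathbb W_j(r,\cdot)=W_j(r)$ and $\mathbb B_j(r,\cdot)=|r|B_j^{\operatorname{sgn}r}$. They divide all jumps at break $j$ by one constant. By Brownian scaling, this leaves the joint law of the suprema unchanged. So (1) is their limit process, except that its last term is printed there with a plus sign (see Section 6).

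## 3. A global bound for the likelihood

This section uses only H1–H4. Write
$$a=\sqrt T\,|\theta-\theta^0|,\qquad h=\max_{g,j}|k_{gj}-k_{gj}^0|,\qquad b=v^2h .$$

**Proposition.** *For each $\epsilon>0$ there are $c,C$ such that, for large $T$, with probability at least $1-\epsilon$,*
$$L(K,\theta)\le C-c(a^2+b)\qquad\text{for all }K,\theta.\tag{2}$$

### Partial sums

**Lemma 1.** *Let $\varepsilon_t$ be a coordinate of $e_t$. Let $\omega_t$, for $t_0\le t\le t_0+l\le T$, be adapted, with $|\omega_t|\le A$ and $\|\omega_t-\omega_{t-1}\|_2\le CT^{-1/2}$. Then*
$$E\max_{I\subset(t_0,\,t_0+l]}\Big|\sum_{t\in I}\omega_t\varepsilon_t\Big|\le C\big(A\sqrt l+l/\sqrt T\big).$$

*Proof.* Put $R_t=\sum_{t<i\le T}E(\varepsilon_i\mid\mathcal F_t)$. By (F1), $\|R_t\|_2\le C\sum_k k^{-5/4}\le C$. Hence $\zeta_t=\varepsilon_t+R_t-R_{t-1}$ is a martingale difference sequence bounded in $L^2$, and
$$\omega_t\varepsilon_t=\omega_{t-1}\zeta_t+(\omega_{t-1}R_{t-1}-\omega_tR_t)+(\omega_t-\omega_{t-1})(\varepsilon_t+R_t).$$
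The first term contributes at most $CA\sqrt l$, by Doob's inequality. The second telescopes, and $E\max_t|R_t|\le(\sum_tER_t^2)^{1/2}\le C\sqrt l$. The third contributes at most $Cl/\sqrt T$, by Cauchy–Schwarz. ∎

Put $\xi_t=(x_t\otimes\eta_t,\ \eta_t\eta_t'-\mathrm{Id})$. Let $M(l)$ be the maximum of $|\sum_{t\in I}\xi_t|$ over intervals $I$ contained in some window $(k^0_{gj}-l,\,k^0_{gj}+l]$. In particular, $M(T)$ is the maximum over all intervals. We claim that
$$Z_T:=\frac{M(T)}{\sqrt T}+\sup_{r\ge0}\frac{vM(rv^{-2})}{(1+r)^{3/4}}=O_p(1).\tag{3}$$

Each coordinate of $\xi_t$ is an entry of $J_t$ times a coordinate of $e_t$. Clip the entries of $J_t$ to $[-A,A]$. This does not enlarge their increments. By H3, for large $A$ it changes nothing outside an event of small probability.

After clipping, Lemma 1 gives $EM(l)\le C_A\sqrt l$ for $l\ge1$, since no interval is longer than $T$. As $M$ is nondecreasing, the supremum in (3) is at most $C\sum_{i\ge0}2^{-3i/4}vM(2^iv^{-2})$. This has expectation at most $C_A\sum_i2^{-i/4}<\infty$, which proves (3).

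### Distance between paths

Let $d_t$ be the candidate path minus the true path. Then $d_t=d_t^{\rm lev}+d_t^{\rm date}$, where $d^{\rm lev}$ is the path of $(K,\theta-\theta^0)$ and
$$d_t^{\rm date}=v\sum_{g,j}\gamma_{gj}\big(1_{\{t>k_{gj}\}}-1_{\{t>k^0_{gj}\}}\big).$$
Directly from the definitions,
$$|d^{\rm lev}_t|\le \frac a{\sqrt T},\qquad \sum_t|d_t^{\rm lev}|^2\ge\nu a^2,\qquad |d_t^{\rm date}|\le Cv,\qquad\sum_t|d_t^{\rm date}|^2\le Cb.\tag{4}$$

**Lemma 2.** *For large $T$ and all $K,\theta$, we have $\sum_t|d_t|^2\ge c(a^2+b)$.*

*Proof.* We first show $\sum_t|d_t|^2\ge cb$, and may assume $h>0$. Let group $g$ attain $h$, and put $l=\min(h,[\nu T/2])\ge\nu h/3$.

The $m$ sets $\{k:|k-k^0_{gj}|<l\}$ are disjoint. If each contained a candidate date of group $g$, the $m$ candidates would occupy them in order, giving $h<l$. So one of them, say the $j$th, contains none.

On $(k^0_{gj}-l,\,k^0_{gj}+l]$ the group-$g$ part of the candidate path is therefore constant. The true one takes two values differing by $v\gamma_{gj}$, each $l$ times. Hence $\sum_t|d_t|^2\ge lv^2|\gamma_{gj}|^2/2\ge cb$.

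Now (4) gives $\nu a^2\le2\sum_t|d_t|^2+Cb\le C\sum_t|d_t|^2$. ∎

### Proof of the Proposition

Put $\mu_t=X_t'(\beta(t)-\beta^0(t))$ and $P_t=\Sigma^0(t)^{1/2}\Sigma(t)^{-1}\Sigma^0(t)^{1/2}$. Expanding the Gaussian density gives the exact identity $L=\sum_t(N_t-D_t)$, with noise and drift terms
$$\begin{aligned}N_t&=2\mu_t'\Sigma(t)^{-1}\Sigma^0(t)^{1/2}\eta_t+\operatorname{tr}\big((\mathrm{Id}-P_t)(\eta_t\eta_t'-\mathrm{Id})\big),\\ D_t&=\mu_t'\Sigma(t)^{-1}\mu_t+\operatorname{tr}(P_t-\mathrm{Id})-\log\det P_t .\end{aligned}\tag{5}$$
Also,
$$\mathrm{Id}-P_t=\Sigma^0(t)^{1/2}\Sigma(t)^{-1}\big(\Sigma(t)-\Sigma^0(t)\big)\Sigma^0(t)^{-1/2},\tag{6}$$
so $|\mathrm{Id}-P_t|$ and $|\Sigma(t)-\Sigma^0(t)|$ are within constant factors of each other.

The dates in $K$ and $K^0$ cut the sample into at most $2Gm+1$ intervals, which we call *cells*. Both paths, $d^{\rm lev}$ and $d^{\rm date}$ are constant on each cell.

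*Noise.* On a cell, $N_t$ is a fixed linear form in $\xi_t$, of norm at most $C|d_t|$. A cell on which $d^{\rm date}\ne0$ lies between some $k_{gj}$ and $k^0_{gj}$. So (3) and (4) give
$$\Big|\sum_tN_t\Big|\le C\Big(\frac a{\sqrt T}M(T)+vM(h)\Big)\le CZ_T\big(a+(1+b)^{3/4}\big).\tag{7}$$

*Drift.* The eigenvalues $p$ of $P_t$ lie in a fixed compact subset of $(0,\infty)$, on which $p-1-\log p\ge c(p-1)^2$. Thus
$$D_t\ge c\big(|\mu_t|^2+|\Sigma(t)-\Sigma^0(t)|^2\big).\tag{8}$$
By H1 and the full rank of $S$, with probability at least $1-\epsilon/2$ we have $\sum_ID_t\ge c\sum_I|d_t|^2$ on every cell $I$ longer than $k_0$. By (4), the other cells contribute at most $C(a^2/T+v^2)$ to $\sum_t|d_t|^2$. Lemma 2 therefore gives, for large $T$,
$$\sum_tD_t\ge c(a^2+b)-C\qquad\text{for all }K,\theta.\tag{9}$$

Finally, $Z_T\le C$ with probability at least $1-\epsilon/2$. On that event, the right side of (7) is at most $\frac c2(a^2+b)$ plus a constant. Subtracting (9) proves (2). ∎

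*Remark.* Since $L(K^0,\theta^0)=0$, any maximiser of $L$ has $a^2+b=O_p(1)$, whether or not the null holds. These are the rates in Theorem 1 of [OP].

## 4. Proof of Theorem 1

Fix $\kappa\ge1$, and call $(K,\theta)$ *local* if $a\le\kappa$ and $b\le\kappa$. For large $T$ the local dates are exactly the arrays $K(s)$ given by
$$k_{gj}=T_j^0+[s_{gj}v^{-2}],\qquad s\in[-\kappa,\kappa]^{Gm},$$
and the windows $\mathcal W_j=I_j(-\kappa)\cup I_j(\kappa)$ are disjoint. Put $\Lambda(s)=\sum_j\Lambda_j(s_{1j},\dots,s_{Gj})$. All error terms in Steps 1 and 2 are uniform over local pairs.

### Step 1. Expansion

Outside the windows, $L(K(s),\theta)$ and $L(K^0,\theta)$ have the same summands. On $\mathcal W_j$ we have $d^{\rm lev}_t=O(T^{-1/2})=o(v)$, so
$$d_t=v\,(\delta(t),\Phi(t))+o(v),\qquad(\delta(t),\Phi(t))=-\sum_g\operatorname{sgn}(s_{gj})\,1_{\{t\in I_j(s_{gj})\}}\,\gamma_{gj}.$$
Both $\Sigma(t)$ and $\Sigma^0(t)$ tend to $\Sigma$. By (6), $\mathrm{Id}-P_t=v\Pi(t)+o(v)$, where $\Pi(t)=\Sigma^{-1/2}\Phi(t)\Sigma^{-1/2}$. Since $p-1-\log p=\frac12(p-1)^2+O(|p-1|^3)$, (5) becomes
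$$\begin{aligned}N_t&=2v\,\delta(t)'X_t\Sigma^{-1/2}\eta_t+v\operatorname{tr}\big(\Pi(t)(\eta_t\eta_t'-\mathrm{Id})\big)+\langle o(v),\xi_t\rangle,\\ D_t&=v^2\delta(t)'X_t\Sigma^{-1}X_t'\delta(t)+\tfrac12v^2\operatorname{tr}\Pi(t)^2+o(v^2)(1+|x_t|^2).\end{aligned}$$
The coefficient $o(v)$ is constant on cells, so by (3) the first remainder sums to $o(v)M(\kappa v^{-2})=o_p(1)$. The second sums to $o_p(1)$ by H3 and H5. The main terms do not involve $\theta$ and vanish at $s=0$. Therefore
$$L(K(s),\theta)=L(K^0,\theta)+\Lambda^T(s)+o_p(1),\tag{10}$$
where $\Lambda^T(s)$ is the sum of the main terms of $N_t-D_t$ over the windows.

Explicitly, $\Lambda^T$ is given by the same formula as $\Lambda$, with $W_j(r)$, $U_j(r)$, $|r|B_j^{\operatorname{sgn}r}$ and $|r|$ replaced respectively by
$$\begin{gathered}v\sum_{I_j(r)}S'(J_t\otimes\Sigma^{-1/2})(z_t\otimes\eta_t),\qquad v\sum_{I_j(r)}(\eta_t\eta_t'-\mathrm{Id}),\\ v^2\sum_{I_j(r)}S'(J_tz_tz_t'J_t'\otimes\Sigma^{-1})S,\qquad v^2|I_j(r)|.\end{gathered}\tag{11}$$

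### Step 2. Weak convergence

Let $t_j$ be the time just before $\mathcal W_j$. The window has length $o(T)$, so $\max_{t\in\mathcal W_j}|J_t-J_{t_j}|=o_p(1)$ by H3.

We may replace $J_t$ by $J_{t_j}$ in (11) at a cost of $o_p(1)$. For the third sum this follows from H5. For the first, apply Lemma 1 to the entries of $J_t-J_{t_j}$, clipped at an arbitrarily small $A>0$. The clipping changes nothing with probability tending to one, and the expected maximal error after clipping is at most $C(A+1/(v\sqrt T))$.

The law of large numbers in H5 is uniform over $|r|\le\kappa$, because the sums are monotone in $|r|$ on each side of zero. It remains to prove the joint convergence of the following $3m$ objects:

* the $2m$ one-sided processes $v\sum_{I_j(\pm r)}e_t$, $0\le r\le\kappa$;
* the $m$ increments $T^{-1/2}(w_{T_j^0}-w_{T_{j-1}^0})$, where $T_0^0=0$.

Each has the required limit, by (F2) or H3. Delete the first $[1/v]$ summands from each right-hand process, and the first and last $[2\kappa v^{-2}]$ summands from each increment. This changes each object by $o_p(1)$, because the limit processes are continuous.

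The objects now depend on disjoint blocks of time, separated by gaps tending to infinity. By H2, the probability of an intersection of events, one from each block, differs from the product of their probabilities by $o(1)$. So the objects converge jointly to independent limits. Consequently
$$\Lambda^T\Rightarrow\Lambda\quad\text{in the uniform norm on }[-\kappa,\kappa]^{Gm}.\tag{12}$$

### Step 3. Removing the localisation

Let $CB_T^\kappa$ be $CB_T$ with both suprema restricted to local pairs. In both, $\theta$ ranges over the same set, which does not depend on $K$. The supremum of $L(K^0,\theta)$ arising from (10) therefore cancels. By (12), $CB_T^\kappa\Rightarrow CB^\kappa_\infty$, where $CB^\kappa_\infty$ is the claimed limit with all arguments restricted to $[-\kappa,\kappa]$.

On the event (2), if $c\kappa>C$, every nonlocal pair has $L<0$. The pair $(K^0,\theta^0)$ is local and common, and has $L=0$. Hence
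$$\lim_{\kappa\to\infty}\limsup_{T\to\infty}P(CB_T\ne CB_T^\kappa)=0 .$$

Next, take $\theta=\theta^0$ in (10). Then (2) and (12) give $P(\max_{[-\kappa,\kappa]^{Gm}}\Lambda>C)\le\epsilon$, where $C$ depends on $\epsilon$ but not on $\kappa$. So $\sup\Lambda<\infty$ almost surely, and $CB_\infty^\kappa$ converges almost surely to the claimed limit as $\kappa\to\infty$. Letting $T\to\infty$ and then $\kappa\to\infty$ proves the theorem [Bi, Theorem 3.2]. ∎

## 5. Supplement: a design condition for trends and integrated regressors

Assumption A1 of [OP], with the uniform constant that their proof uses, cannot hold when $x_t$ has a trend or an integrated component. Those coordinates tend to zero on $\{1,\dots,k_0+1\}$. The same is true of H1.

The proof above does not exploit this, and it uses H1 only to obtain (9). We can therefore substitute a condition that such regressors can satisfy.

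**Theorem 2.** *Theorem 1 remains true if H1 is replaced by the following two conditions.*

**(a)** *The matrices $Q_j^\pm$ and $\Omega_w$ are positive definite. Uniformly over those $r$ for which $I_j(r)$ lies in one regime,*
$$\sum_{t\in I_j(r)}(z_tz_t'-Q_j^{\operatorname{sgn}r})=o_p(1)\,(1+|r|)v^{-2}.$$

**(b)** *For every $j$, both signs and every nonempty set $\mathcal A$ of groups, $(\delta,\Phi)=\sum_{g\in\mathcal A}\gamma_{gj}$ satisfies $\delta'B_j^\pm\delta+|\Phi|^2>0$ almost surely.*

The estimate in (a) follows from the ergodic theorem if $z_t$ is stationary, ergodic and square integrable within each regime. Condition (b) excludes shifts that cancel at the break date, as they do for a continuous kinked trend.

*Proof.* It suffices to prove (9). Each random bound below holds for large $T$ with probability as close to one as we wish, for suitable constants. By differencing, the estimate in (a) also holds for subintervals of $I_j(r)$.

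*(i) For each $\tau>0$, the eigenvalue bound in H1 holds over intervals of length at least $\tau T$.*

Each such interval contains a member of a fixed finite family of intervals $(Tr_1,Tr_2]$, each lying inside one regime. Approximating $J_t$ by step functions, (a) and H3 give
$$T^{-1}\sum_{Tr_1<t\le Tr_2}x_tx_t'\Rightarrow\int_{r_1}^{r_2}J(r,V_w(r))\,Q\,J(r,V_w(r))'\,dr,$$
where $Q$ is the relevant $Q_j^\pm$. The limit is almost surely positive definite, because $1$ and the coordinates of $\varphi$ and $V_w$ are linearly independent on $[r_1,r_2]$. Indeed, every nonzero combination of the coordinates of $V_w$ has positive quadratic variation.

*(ii) There is $\rho\in(0,\nu/4)$ such that*
$$\sum_{t\in I}\big(|X_t'\delta|^2+|\Phi|^2\big)\ge c|I|$$
*for each $(\delta,\Phi)$ in (b), whenever $I\subset I_j(r)$, $1\le|r|\le\rho Tv^2$ and $|I|\ge|I_j(r)|/G$.*

By (a), the average of $z_tz_t'$ over such $I$ is uniformly $Q_j^\pm+o_p(1)$. By H3, taking $\rho$ small makes $J_t$ uniformly close to $J_{T_j^0}$ on these intervals. The average of $X_t\Sigma^{-1}X_t'$ is thus as close as we wish to $S'(J_{T_j^0}Q_j^\pm J_{T_j^0}'\otimes\Sigma^{-1})S$. This matrix converges in law to $B_j^\pm$, so (b) gives (ii).

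We now prove (9) in two cases.

*Case $h>\rho T$.* Here $Tv^2\le b/\rho$. By (4), cells shorter than $\tau T$ contribute at most $C\tau(a^2+b/\rho)$ to $\sum_t|d_t|^2$. For small $\tau$ this is less than half the lower bound in Lemma 2. Applying (8) and (i) to the other cells gives (9).

*Case $h\le\rho T$.* For a path $f_t=(f_t^\beta,f_t^\Sigma)$, define a seminorm by $\|f\|^2=\sum_t(|X_t'f_t^\beta|^2+|f_t^\Sigma|^2)$. The $j$th true regime contains an interval of length at least $\nu T/2$ on which $d_t=\theta_j-\theta_j^0$. So (i) gives $\|d\|\ge ca$. Since $\sum_t|x_t|^2=O_p(T)$, we also have $\|d^{\rm lev}\|\le Ca$. Hence $\|d^{\rm date}\|\le C\|d\|$.

Choose $(g,j)$ attaining $h$. The interval between $T_j^0$ and $k_{gj}$ consists of at most $G$ cells. On each, $d^{\rm date}_t=\pm v(\delta,\Phi)$ for a pair in (b). If $b\ge1$, applying (ii) to the longest cell gives $\|d^{\rm date}\|^2\ge cb$. Thus $\|d\|^2\ge c(a^2+b)-C$ whether or not $b\ge1$, and (8) gives (9). ∎

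## 6. Why the printed statement needs correction

**The sign.** The proof in [OP] expands $\log\det(\mathrm{Id}-A)$ with second-order term $+\frac12\operatorname{tr}A^2$, whereas the correct term is $-\frac12\operatorname{tr}A^2$. Suppose group $G$ contains only the covariance matrix. Along $s=(0,\dots,0,s_G)$ the printed process is then a Brownian motion with positive drift, so its supremum is infinite.

**The local form of A6.** Convergence of averages over fixed fractions of a regime is not enough. Take one equation, one break, unit variance and $v=T^{-1/4}$. Let $\eta_t$ be i.i.d. with values $0,\sqrt2,-\sqrt2$ and probabilities $\frac12,\frac14,\frac14$. Let
$$x_t=z_t=(1,(-1)^t\rho_t)',$$
where $\rho_t=2$ if $\eta_t=0$ and $|t-T_1^0|\le T^{3/4}$, and $\rho_t=1$ otherwise. Give each coefficient its own group and a jump of size $v$.

Since $z_t\eta_t=(\eta_t,(-1)^t\eta_t)'$, the printed assumptions hold, and the regime averages of $z_tz_t'$ tend to $\mathrm{Id}$. But H5 holds with $Q^\pm_1=\operatorname{diag}(1,q)$, where $q=5/2$.

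For a standard two-sided Brownian motion $W$, we have $E\sup_r(\sigma W(r)-\mu|r|)=3\sigma^2/(4\mu)$. The limit in Theorem 1 therefore has mean
$$3+\frac3q-\frac6{1+q}=\frac{87}{35}.$$
Using the regime averages would put $q=1$ and give a law with mean $3$. So the local law of large numbers must be assumed, as it is in H5.
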